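# Freeze-out of Josephson oscillations by quasiparticle creation, derived from the many-body dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions of the Keldysh equations indicate that the Josephson oscillations of an isolated Bose gas set off an avalanche of quasiparticles (QPs), after which condensate and QPs decouple. We prove this freeze-out from the Schrödinger equation, for a junction whose QP levels form continuous bands and whose QPs do not collide with each other. An entropy-like quantity grows with the spectral overlap of condensate and QPs, and particle conservation bounds it. For weak coupling $\eta$ and a broad band, every oscillation, including a self-trapped one, dies out within a time $O(\eta^{-2}\ln\nu)$, where $\nu$ is the number of atoms per QP channel. It remains absent during most of every later window of that length, and the logarithm is optimal. In a narrow band an oscillation can survive. Its action, the depletion and the transferred energy are then given by formulas that do not contain the QP couplings. Levels missed by the resonance stay almost empty at all times $t\ll\eta^{-3}$.

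---

A gas cut off from its surroundings can damp its collective motion only by filling its own excited levels. Why should energy sent to these levels stay there, when the evolution is unitary? Two Bose-Einstein condensates (BECs) in a double well pose this question in a simple form, because their collective motion is a single nonlinear oscillation.

Posazhennikova, Trujillo-Martinez and Kroha [1], building on Ref. [2], integrated second-order Keldysh equations for such a junction with five QP levels. They observed undamped oscillations up to a time $\tau_c$, then a QP avalanche driven by parametric resonance. Condensate and QPs decoupled abruptly at a time $\tau_f$, and the QPs slowly approached a thermal distribution. The freeze-out at $\tau_f$ was interpreted through energy conservation and a maximum entropy principle. Later numerical work developed this picture [3] and applied it to experiments [4]. Parametric instabilities of extended junctions have been studied by linearization and simulation [5,6].

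Rigorous damping theorems exist for oscillators and bound states coupled to a wave field that carries their energy away [7–9]. They do not cover an avalanche, in which the pairs remain coherently coupled to their source, amplify their own production and can flow back. We know of no proof that the avalanche ends in a freeze-out, and of no bound on $\tau_f$.

Here we supply both. We keep the condensate Hamiltonian and all terms of Ref. [1] that are bilinear in the QP operators, broaden each QP level into a band, and omit the collision term. In the many-level limit we derive closed equations from the $N$-body dynamics. The condensate nonlinearity and the back-reaction are retained in full.

We find that the entropy principle of Ref. [1] can be replaced by an inequality valid at every coupling strength and at all times. At weak coupling it forces a freeze-out. For a broad band the junction comes to rest from any initial state, and the energy criterion of Ref. [1] follows. For a narrow band that criterion can fail, and we determine what replaces it. We do not prove the final, collisional thermalization seen in Ref. [1].

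***Model and exact limit.*** — Let $\hat a_{1,2}$ be the annihilation operators of the two wells divided by $\sqrt N$. The QP modes $\hat b_{lk}$ carry a level index $l=1,\dots,M$ and a channel index $k=1,\dots,L$. The latter stands, for instance, for motion along the wells, and shifts the energy by $\xi_k=kW/L$. With $\hat c_k=\sum_l\hat b_{lk}$ and $\hbar=1$,

$$
H=Nh(\hat a)+\sum_{l,k}(\varepsilon_l+\xi_k)\hat b^\dagger_{lk}\hat b_{lk}
+\eta\sum_k\Big[A(\hat a)\hat c_k^\dagger\hat c_k+\tfrac12\big(B(\hat a)\hat c_k^{\dagger2}+\text{h.c.}\big)\Big].\tag{1}
$$

The condensate operators are normal ordered, and

$$
\begin{aligned}
h&=-J(\bar a_1a_2+\bar a_2a_1)+\tfrac U2(|a_1|^4+|a_2|^4),\\
A&=K|a|^2+J'(\bar a_1a_2+\bar a_2a_1),\qquad
B=\tfrac K2(a_1^2+a_2^2)+J'a_1a_2 .
\end{aligned}
$$

We assume $J,U>0$, real $(K,J')\neq(0,0)$ and $0<\eta\le1$. For one channel, Eq. (1) is $H_{coh}+H_J$ of Ref. [1], with interaction constants $U/N$, $\eta K/N$ and $\eta J'/N$. We put $N=\nu L$ with an integer $\nu\ge1$ and let $L\to\infty$. Large $\nu$ is the avalanche regime.

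Let $\mathsf E=\mathrm{diag}(\varepsilon_l)$, and let $\mathsf C$ be the $M\times M$ matrix with all entries one. In the limit, the channel at $\xi\in[0,W]$ evolves as $\hat b\to u\hat b+\bar v\hat b^\dagger$, where

$$
\begin{aligned}
i\dot u&=(\xi+\mathsf E+\eta A\mathsf C)u+\eta B\,\mathsf Cv,& u(0)&=1,\\
-i\dot v&=(\xi+\mathsf E+\eta A\mathsf C)v+\eta\bar B\,\mathsf Cu,& v(0)&=0 .
\end{aligned}\tag{2}
$$

Define $n=\mathrm{Tr}\,vv^\dagger$, $\rho=\mathrm{Tr}\,\mathsf Cvv^\dagger$, $m=\mathrm{Tr}\,\mathsf Cuv^\dagger$, and the sum per atom $\langle f\rangle=(\nu W)^{-1}\int_0^Wf\,d\xi$. The depletion is $s=\langle n\rangle$, and the QP energy is $E_{QP}=\langle\mathrm{Tr}(\xi+\mathsf E)vv^\dagger\rangle$. The condensates obey

$$
i\dot a_\alpha=\frac{\partial\mathcal H}{\partial\bar a_\alpha},\qquad
\mathcal H=h+E_{QP}+\eta\big[A\langle\rho\rangle+\mathrm{Re}(\bar B\langle m\rangle)\big].\tag{3}
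$$

Equations of this type are usually adopted as an approximation [2,10]. Here they are exact.

**Theorem 1.** *Let all atoms start in the orbital $a(0)$, with $|a(0)|=1$, and let $\psi_N(t)$ be the state evolved with (1). Let $\hat O$ be $\hat a_\alpha^\dagger\hat a_{\alpha'}$ or $N^{-1}\sum_kf(\xi_k)\hat b^\dagger_{lk}\hat b_{l'k}$, with $f$ Lipschitz. Let $O(t)$ be $\bar a_\alpha a_{\alpha'}$ or $\langle f(vv^\dagger)_{ll'}\rangle$, respectively. Then, for $t\le T$,*

$$
\|(\hat O-O(t))\psi_N(t)\|^2\le C_TN^{-1/2},
$$

*with $C_T$ independent of $N$.*

The proof is in the Supplementary Material, Sec. A. Everything below concerns Eqs. (2) and (3). By Theorem 1, it carries over to the quantum system on any fixed time interval once $L$ is large.

***BEC and QP dynamics at early times.*** — Equations (2) and (3) conserve $\mathcal H$ and $x+s=1$, where $x=|a|^2$. Thus $a$ is bounded, and since (2) is linear the solution is global. From $u^\dagger u-v^\dagger v=1$ we get $\langle\rho\rangle\le M$ and $|\langle m\rangle|\le M(1+M/2)$. Therefore

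$$
i\dot a_\alpha=\partial h/\partial\bar a_\alpha+O(\eta),\qquad h(a)+E_{QP}=h(a(0))+O(\eta),\tag{4}
$$

uniformly in $t$, $\nu$ and the initial state. We write $\Phi_t$ for the flow of the uncoupled junction.

The pair field $\eta B\mathsf C$ has norm at most $\beta=\eta M(|K|+|J'|)/2$. Hence $\|u\|\le\cosh\beta t$ and $\|v\|\le\sinh\beta t$, so $s$, $E_{QP}$, $\langle\rho\rangle$ and $\langle m\rangle$ are all $O(e^{2\beta t}/\nu)$. As $\nu\to\infty$, the condensate therefore keeps its particle number and energy until at least

$$
t=(1-\delta)\frac{\ln\nu}{2\beta}\tag{5}
$$

for any $\delta>0$. This is the undamped stage.

***Entropy of QP creation.*** — The quantity that controls the avalanche is

$$
S(\xi,t)=\ln\det(1+v^\dagger v)=\ln|\det u|^2 .
$$

It equals $-2$ times the logarithm of the probability that the channel is empty. Let the unitary matrix $\mathcal U$ solve $i\dot{\mathcal U}=(\mathsf E+\eta A\mathsf C)\mathcal U$ with $\mathcal U(0)=1$. The pair field in the interaction picture, and its spectrum over a time window, are

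$$
F(t)=\eta B(t)\,\mathcal U^\dagger\mathsf C\,\overline{\mathcal U},\qquad
\tilde F(\xi)=\int_{t_0}^{t_0+T}F(t)e^{2i\xi t}dt .
$$

Given an interval $|\xi-\xi_0|\le R$, let $w(\xi)=[1-(\xi-\xi_0)^2/R^2]^3$ on it and $w=0$ elsewhere. We measure the spectral overlap of condensate and QPs by

$$
\mathcal O_w=\int w(\xi)\,\mathrm{Tr}\,\tilde F\tilde F^\dagger\,d\xi .
$$

**Lemma 1.** *For $t_0=0$ and every $T>0$,*

$$
\Big|\int w(\xi)S(\xi,T)\,d\xi-\mathcal O_w\Big|\le\frac{8\pi M\beta^4}{R^2}\,T .\tag{6}
$$

The error is linear in $T$, although the occupations may grow exponentially. For $R\to\infty$ one recovers the known trace formula for Krein systems [11]. Localizing such a formula by a weight and a contour deformation is an idea from spectral theory [12]. The analogy between particle creation and one-dimensional wave transmission is also familiar in cosmology [13].

*Proof.* Put $u=e^{-i\xi t}\mathcal UP$ and $v=e^{-i\xi t}\overline{\mathcal U}Q$. Since $F$ is symmetric, Eq. (2) becomes

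$$
\dot P=-iFQ,\qquad \dot Q=2i\xi Q+iF^\dagger P .
$$

Regard $F(t)$ as given, and continue in $\xi$ to $y=\mathrm{Im}\,\xi\ge0$. Then $\frac d{dt}(P^\dagger P-Q^\dagger Q)=4yQ^\dagger Q\ge0$. So $P$ is invertible, and $\zeta=QP^{-1}$ is analytic in $\xi$ with $\|\zeta\|<1$. It obeys

$$
\dot\zeta=2i\xi\zeta+iF^\dagger+i\zeta F\zeta,\qquad \zeta(0)=0 .
$$

The analytic function $\Lambda=\ln\det P(T)=-i\int_0^T\mathrm{Tr}\,F\zeta\,dt$ satisfies $2\,\mathrm{Re}\,\Lambda=S$ for real $\xi$.

Let $\zeta_0$ and $\Lambda_0$ be obtained by dropping the term $\zeta F\zeta$. For real $\xi$, direct integration gives $2\,\mathrm{Re}\,\Lambda_0=\mathrm{Tr}\,\tilde F\tilde F^\dagger$. For $y>0$, Duhamel's formula gives first $\|\zeta\|\le\beta/y$ and then $\|\zeta-\zeta_0\|\le\beta^3/2y^3$. Hence

$$
|\Lambda-\Lambda_0|\le M\beta^4T/2y^3 .
$$

Deform the contour of $\int w(\Lambda-\Lambda_0)\,d\xi$ to the upper semicircle of radius $R$, on which the polynomial $w$ has modulus $(2y/R)^3$. The integral is at most $4\pi M\beta^4T/R^2$ in modulus. Taking twice its real part gives (6). ∎

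Particle conservation now limits the overlap.

**Theorem 2 (decoupling).** *Let $w$ be the weight of the full interval $[0,W]$. For every coupling, initial state and time window,*

$$
\frac{\mathcal O_w}{T}\le\frac{2MW\ln(4+4\nu)}{T}+\frac{32\pi M\beta^4}{W^2}.\tag{7}
$$

*Proof.* Apply Lemma 1 to the Bogoliubov transformation from $t_0$ to $t_0+T$. The transformation from $0$ to $t$ and its inverse have norm at most $2\sqrt{1+n(\xi,t)}$. The entropy of the window is therefore at most

$$
M\ln\big\{16\,[1+n(\xi,t_0)]\,[1+n(\xi,t_0+T)]\big\}.
$$

By Jensen's inequality, $\int_0^W\ln(1+n)\,d\xi\le W\ln(1+\nu s)\le W\ln(1+\nu)$ at every time. ∎

The total power $T^{-1}\int_{\mathbb R}\mathrm{Tr}\,\tilde F\tilde F^\dagger d\xi$ is of order $\beta^2$. According to (7), a resonant part of that size can persist only for a time of order $W\beta^{-2}\ln(1+\nu)$ when $\beta\ll W$. The loss of overlap seen in Fig. 3 of Ref. [1] is thus compulsory in this regime.

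***Approach to a stationary state.*** — A junction can avoid resonance by coming to rest or by moving its frequencies out of the pair band

$$
\mathcal B=\bigcup_{l,l'}\Big(\tfrac{\varepsilon_l+\varepsilon_{l'}}2,\ \tfrac{\varepsilon_l+\varepsilon_{l'}}2+W\Big).
$$

The next lemma, proved in Sec. B, excludes the second option for a broad band. Let $\mathcal S$ be the set of stationary states of the uncoupled junction with $|a|\le1$, that is, the states with $\Phi_ta=e^{-i\mu t}a$ for some $\mu$.

**Lemma 2.** *On every orbit of $\Phi_t$ with $|a|\le1$ that is neither stationary nor a separatrix,*

$$
B(t)=\sum_{j\in\mathbb Z}B_je^{-2i\Omega_jt},\qquad
B_j=\Big[J'+\frac{K(Ux-2\Omega_j)}{2J}\Big]D_j .\tag{8}
$$

*The $\Omega_j$ are equally spaced, with spacing at most $2J+U/2$, and every $D_j$ is nonzero.*

**Theorem 3 (complete freeze-out).** *Suppose that $\mathcal B$ contains an interval longer than $4J+U$. For every $\delta>0$ there are constants $\eta_\delta,C_\delta>0$, independent of $\nu$ and of the initial state, with the following property. If $\eta\le\eta_\delta$, then in every time window of length at least*

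$$
\tau_f=C_\delta\,\eta^{-2}\ln(1+\nu),\tag{9}
$$

*$a(t)$ is within $\delta$ of $\mathcal S$ during all but a fraction $\delta$ of the time.*

The plan of the proof follows Ref. [7]: a limiting motion cannot radiate, but every nonlinear oscillation has a harmonic that does.

*Proof.* Suppose the claim fails. Then there is a sequence of solutions and windows with $\eta\to0$ and $\eta^2T/\ln(1+\nu)\to\infty$, in each of which $\mathrm{dist}(a,\mathcal S)\ge\delta$ for more than a fraction $\delta$ of the time. Along a subsequence, the time distributions of $a(t)$ converge to a probability measure $\lambda$. It gives weight at least $\delta$ to the closed set $\{\mathrm{dist}(a,\mathcal S)\ge\delta\}$. By (4), $a(t-\sigma)=\Phi_{-\sigma}a(t)+o(1)$ for fixed $\sigma$, uniformly in $t$. So $\lambda$ is invariant under $\Phi_t$.

With $\hat w(\sigma)=\int w\,e^{2i\xi\sigma}d\xi=O(|\sigma|^{-4})$, we have

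$$
\mathcal O_w=\iint\hat w(t-t')\,\mathrm{Tr}\,F(t)F(t')^\dagger\,dt\,dt' .
$$

Since $\mathcal U(t)\mathcal U(t-\sigma)^\dagger=e^{-i\mathsf E\sigma}+O(\eta|\sigma|)$,

$$
\mathrm{Tr}\,F(t)F(t-\sigma)^\dagger=\eta^2B(t)\bar B(t-\sigma)\Big[\sum_{l,l'}e^{i(\varepsilon_l+\varepsilon_{l'})\sigma}+O(\eta|\sigma|)\Big].
$$

Define $w_M(\Omega)=\sum_{l,l'}w\big(\Omega-\frac{\varepsilon_l+\varepsilon_{l'}}2\big)$, which is positive exactly on $\mathcal B$. Dominated convergence gives

$$
\frac{\mathcal O_w}{\eta^2T}\to\int G\,d\lambda,\qquad
G(a)=\int\hat w_M(\sigma)\,B(a)\,\overline{B(\Phi_{-\sigma}a)}\,d\sigma .\tag{10}
$$

By (7), this limit is zero.

Invariance lets us replace $G$ by its average along the orbit,

$$
G_{\rm av}=\pi\sum_jw_M(\Omega_j)|B_j|^2\ge0 .\tag{11}
$$

On a stationary state this sum has a single term. Separatrix orbits are not recurrent and carry no weight. On any other orbit, Lemma 2 puts at least two frequencies $\Omega_j$ in $\mathcal B$. The bracket in (8) vanishes for at most one of them, so $G_{\rm av}>0$. Hence $\lambda(\mathcal S)=1$, a contradiction. ∎

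At fixed $\eta$, the lower bound (5) shows that the logarithm in (9) cannot be improved.

To identify the final state, let $e=h+Jx-Ux^2/4$ be the energy above the in-phase state. All other stationary states have $e\ge2Jx$ (Sec. B). Equation (4) reads

$$
e=e_0+(U/2-J)s-Us^2/4-E_{QP}+O(\eta),\tag{12}
$$

where $e_0$ is the initial value of $e$. Assume $e_0<2J$ and $\varepsilon_l\ge J+U/2$ for all $l$. Then $E_{QP}\ge(J+U/2)s$, and (12) gives

$$
2Jx-e\ge2J-e_0-O(\eta)>0 .
$$

The junction can therefore approach only the in-phase state, with $x$ bounded away from zero. Its population imbalance and relative phase both die out. Setting $e=0$ in (12) shows that the depletion is at least of order $e_0$. It also shows that the QPs hold the entire energy difference between the initial condensate and the depleted ground state. This is the criterion proposed in Ref. [1].

The junction and initial state of Ref. [1] have $U=5J$, $M=5$, $\varepsilon_l=9lJ$ and $e_0=0.65J$. They meet these conditions and the band condition once $W>4.5J$. The QP coupling used there, however, is not weak.

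***Freeze-out in a narrow band.*** — Now let $M=1$, so that $\mathcal B=(\varepsilon_1,\varepsilon_1+W)$. In the region $\mathcal R=\{e<2Jx\}$ of ordinary Josephson oscillations, write $h=E(x,I)$. Here $I\ge0$ is the action of the oscillation. With $\mu=\partial_xE$ and $\omega=\partial_IE$, the frequencies in (8) are $\Omega_j=\mu+j\omega$ (Sec. C).

Suppose that the initial action is $I_0>0$ and that $\Omega_j\in\mathcal B$ initially for some $j\ge1$. Each QP created by this resonance removes one atom and $j$ quanta of action. Accordingly, define

$$
\mathcal E(s)=E(1-s,\,I_0-js),\qquad \Omega(s)=-\mathcal E'(s)=\mu+j\omega .
$$

Let $s_*$ be the first value of $s$ at which $\Omega(s)$ reaches an edge of $\mathcal B$ or $I_0-js=0$. We make three assumptions.

1. The path $0\le s\le s_*$ lies in $\mathcal R$, and $W<\omega/2$ along it.
2. The bracket in (8) is nonzero for $0\le s<s_*$.
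3. If $I_0-js_*>0$, then $\Omega'(s_*)\ne0$.

**Theorem 4.** *For every $\delta>0$ there are $\eta_\delta,C_\delta>0$, independent of $\nu$, with the following property. If $\eta\le\eta_\delta$ and $C_\delta\eta^{-2}\ln(1+\nu)\le T\le\eta_\delta\eta^{-3}$, then*

$$
s=s_*,\qquad I=I_0-js_*,\qquad E_{QP}=\mathcal E(0)-\mathcal E(s_*)\tag{13}
$$

*hold to accuracy $\delta$ during all but a fraction $\delta$ of $[0,T]$.*

*Proof.* Argue by contradiction as for Theorem 3, now with $\eta^3T\to0$ as well. Section C shows that $(x,I)$ then stays within $o(1)$ of the path $0\le s\le s_*$. So $\lambda$ is carried by the orbits on this path. For $s<s_*$, the $j$th term of (11) is positive by Lemma 2. Hence $\lambda$ is concentrated at $s_*$, and the energy follows from (4). ∎

The values (13) do not contain $K$, $J'$, $\eta$ or $\nu$. As an example, take $U\ll J$, $j=1$, $K\neq J'$, $W\le J/2$ and $I_0<1$. First-order averaging gives

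$$
E=-Jx+2JI+\tfrac U4\big[x^2+2I(x-I)\big]+O(U^2/J).
$$

To leading order in $U/J$, therefore,

$$
\Omega(s)=J+\tfrac U2(2-I_0-s),\qquad
s_*=\min\Big\{I_0,\ \frac{2[\Omega(0)-\varepsilon_1]}{U}\Big\},
$$

and all three assumptions hold. When the second entry is the smaller one, depletion pulls the resonance out of the band while the condensate still has oscillation energy. Energy conservation alone does not determine the freeze-out in this case.

***Thermalization.*** — In the setting of Theorem 4, take a closed interval of QP energies that $\Omega(s)$ never meets for $0\le s\le s_*$, and let $w$ be its weight. Such an interval exists whenever $\Omega$ is monotonic, as in the example. Section C shows that there are constants $c,C>0$ such that, for small $\eta$,

$$
\int w\ln[1+n(\xi,t)]\,d\xi\le C(\eta^2+\eta^3t),\qquad t\le c\,\eta^{-3}.\tag{14}
$$

These levels thus stay empty, in measure, for $t\ll\eta^{-3}$. No Bose distribution at positive temperature has this property. Zero temperature is excluded as well, since (13) gives $E_{QP}=\int_0^{s_*}\Omega\,ds>\varepsilon_1s_*$. At fixed $\nu$, thermalization therefore takes a time at least of order $\eta^{-3}$, much longer than $\tau_f$. This does not conflict with Ref. [1], where collisions are present and the coupling is strong.

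In summary, the undamped stage, the transfer of energy to the QPs and the freeze-out all follow from the Schrödinger equation of the model (1) at weak coupling. Resonant overlap produces entropy, and a finite number of atoms can supply only a logarithmic amount of it per level. The junction must then stop or detune. Our statements on the late state concern most times rather than all times, and they take the many-level limit first. Strong coupling, the optimal power of $\eta$ in (9), and the collisional stage remain open.

## Supplementary Material

### A. Proof of Theorem 1

We use a variant of the coherent-state method [14]. Constants in this section may depend on $T$ and $\nu$.

Let $\psi$ be the Glauber state of amplitude $\sqrt N\,a(0)$ with empty QP modes, projected onto particle numbers at most $2N$. In the Heisenberg picture, define

$$
g(t)=\sum_\alpha\Big(\|(\hat a_\alpha(t)-a_\alpha(t))\psi\|+\|(\hat a_\alpha(t)-a_\alpha(t))^\dagger\psi\|\Big).
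$$

The Poisson tail at $2N$ is exponentially small, and $[\hat a_\alpha,\hat a_\alpha^\dagger]=1/N$. So $g(0)\le CN^{-1/2}$.

Collect $1$ and the normal-ordered quadratic monomials of channel $k$ in a vector $\hat\Gamma_k$. Since $H$ conserves particle number, the operators $\hat a$, $\hat a^\dagger$ and $N^{-1}\sum_kf(\xi_k)\cdot\hat\Gamma_k$, with $f$ bounded, are bounded uniformly in $N$ and $t$ on states with at most $3N$ particles. For any polynomial $p$ in these operators we may therefore telescope, using

$$
\hat X_1\hat X_2-X_1X_2=\hat X_1(\hat X_2-X_2)+X_2(\hat X_1-X_1).
$$

This bounds $\|(\hat p-p)\psi\|$ by a constant times the sum of the deviations of the individual factors.

The Heisenberg equation for $\hat\Gamma_k$ is linear. Its coefficients are affine in $\hat A$, $\hat B$, $\hat B^\dagger$, which commute with $\hat\Gamma_k$ at equal times. The correlators $\Gamma(\xi,t)$ given by (2) obey the same equation with $A$, $B$, $\bar B$. Let $\mathsf P(\xi;t,t')$ be its propagator. Then, with constant matrices $\mathsf L_X$,

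$$
\begin{aligned}
\hat\Gamma_k(t)-\Gamma(\xi_k,t)={}&\mathsf P(\xi_k;t,0)\big[\hat\Gamma_k(0)-\Gamma(\xi_k,0)\big]\\
&+\sum_{X=A,B,\bar B}\int_0^t\mathsf P(\xi_k;t,t')\,\mathsf L_X\hat\Gamma_k(t')\,\big[\hat X(t')-X(t')\big]dt' .
\end{aligned}
$$

Multiply by $f(\xi_k)/N$, sum over $k$, and apply the result to $\psi$. The first term gives orthogonal vectors for different $k$, of total norm $O(N^{-1/2})$. The second has norm at most $C\int_0^tg$. Replacing the sum over $\Gamma(\xi_k,t)$ by an integral costs $O(1/N)$. Thus

$$
\Big\|\Big(N^{-1}\sum_kf(\xi_k)\cdot\hat\Gamma_k(t)-\langle f\cdot\Gamma\rangle\Big)\psi\Big\|\le CN^{-1/2}+C\int_0^tg .\tag{A1}
$$

The Heisenberg equation for $\hat a$ is (3), with $\langle\rho\rangle$ and $\langle m\rangle$ replaced by $N^{-1}\sum_k\hat c_k^\dagger\hat c_k$ and $N^{-1}\sum_k\hat c_k^2$. Telescoping in this equation and its adjoint, and using (A1), gives $g(t)\le CN^{-1/2}+C\int_0^tg$. By Gronwall's inequality, $g\le CN^{-1/2}$. Hence $\|(\hat O(t)-O(t))\psi\|^2\le C/N$.

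Finally, $\hat O(t)$ commutes with the particle number. The $N$-particle component of $\psi$ is proportional to $\psi_N(0)$ and has weight $e^{-N}N^N/N!\ge cN^{-1/2}$. Projecting onto it proves the theorem. ∎

### B. Proof of Lemma 2

Put $Z=|a_1|^2-|a_2|^2$, $X+iY=a_1\bar a_2$, $D=a_1a_2$ and $\Sigma=a_1^2+a_2^2$. The uncoupled equations give

$$
\dot Z=4JY,\qquad \dot X=UZY,\qquad \dot Y=-(J+UX)Z,
$$

$$
i\dot D=UxD-J\Sigma,\qquad i\dot\Sigma=2Ux\Sigma-4(J+UX)D .\tag{B1}
$$

We also have $X^2+Y^2=|D|^2=(x^2-Z^2)/4$ and $h=-2JX+U(x^2+Z^2)/4$.

*Stationary states.* These have $Y=0$ and either $Z=0$ or $X=-J/U$. In the first case $e=0$ or $e=2Jx$. In the second, $e=Jx+J^2/U+Ux^2/4\ge2Jx$.

*Other orbits.* We have $\ddot Z=-4J(J+UX)Z$, where

$$
4JUX=\tfrac12U^2(x^2+Z^2)-2Uh .\tag{B2}
$$

This is a Duffing equation. Up to a time shift, its nonconstant solutions are $Z_0\,\mathrm{cn}(\kappa t)$ and $Z_0\,\mathrm{dn}(\kappa t)$, with modulus $0<k_0<1$, and the separatrix $Z_0\,\mathrm{sech}(\kappa t)$ [15].

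For cn, $\kappa^2$ equals $4J(J+UX)$ at the turning point, so $\kappa^2\le4J^2+2JU$. For dn, $\kappa=U|Z_0|/2\le U/2$. In both cases $\kappa\le2J+U/2$, and

$$
\tfrac12U^2Z^2=\text{const}-2\kappa^2k_0^2\,\mathrm{sn}^2(\kappa t).
$$

This function has periods $t_1=2\mathbf K/\kappa\ge\pi/\kappa$ and $it_2=2i\mathbf K'/\kappa$, where $\mathbf K,\mathbf K'$ are the complete elliptic integrals. It has one double pole per cell, at height $t_2/2$.

Eliminating $\Sigma$ from (B1) shows that $\phi=e^{3iUxt/2}D$ obeys

$$
\ddot\phi+\big[U^2x^2/4+4J(J+UX)\big]\phi=0 .
$$

By (B2), this is Lamé's equation $\ddot\phi=[2\kappa^2k_0^2\,\mathrm{sn}^2(\kappa t)+\text{const}]\phi$. Its solutions are meromorphic, with at most simple poles located at the poles of sn [16].

Next, $\Sigma\bar D=xX+iZY$, so

$$
\frac{i\dot D}{D}=Ux-4J\,\frac{xX+iZY}{x^2-Z^2}.
$$

The right side is rational in $Z^2$ and its derivative, so it has periods $t_1$ and $it_2$. A shift by either period therefore multiplies $D$ by a constant. For the shift $t_1$ this constant has modulus one, because $|D|$ is periodic. Thus $D=\sum_jD_je^{-2i\Omega_jt}$, with frequencies $\Omega_j$ spaced by $\pi/t_1\le\kappa$.

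The function $D$ must have a pole. Otherwise all residues of the elliptic function $\dot D/D$ would be positive. They sum to zero, so $\dot D/D$ would be constant, and an exponential cannot solve Lamé's equation. Hence $D$ has exactly one simple pole per cell.

The function $f_j=De^{2i\Omega_jt}$ has period $t_1$, and $f_j(t+it_2)=\gamma_jf_j(t)$ for a constant $\gamma_j$. Integrating around a cell whose base lies on the real axis gives

$$
(1-\gamma_j)\,t_1D_j=2\pi i\,\mathrm{Res}f_j\neq0 .
$$

So $D_j\ne0$. The first equation of (B1) gives $\Sigma_j=(Ux-2\Omega_j)D_j/J$, which yields (8). ∎

### C. Estimates for the narrow band

*Action variables.* In $\mathcal R$, the orbits are of cn type and encircle the nondegenerate minimum $e=0$. By the action-angle theorem with an elliptic singularity [17], $I$ and $E(x,I)$ are smooth up to $I=0$, and $x$ and $I$ generate a smooth torus action. The flow $\Phi_t$ advances the two angles by $\mu t$ and $\omega t$.

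Exchange of the wells acts as a half turn of the angle conjugate to $I$, up to a sign of $a$. It leaves $A$ and $B$ unchanged, so they contain only even harmonics of this angle. This gives $\Omega_j=\mu+j\omega$.

*An algebra of observables.* For $M=1$ we have $\rho=n$ and $m=u\bar v$. Put $\varepsilon=\varepsilon_1+\xi$. Equations (2) and (3) are Hamiltonian, with

$$
\mathcal H=\mathcal H_0+\eta V,\qquad \mathcal H_0=h+\langle\varepsilon n\rangle,\qquad V=A\langle n\rangle+\mathrm{Re}(\bar B\langle m\rangle),
$$

and brackets

$$
\{a_\alpha,\bar a_\alpha\}=-i,\qquad
\{\langle fm\rangle,\langle gn\rangle\}=-2i\langle fgm\rangle,\qquad
\{\langle fm\rangle,\langle g\bar m\rangle\}=-i\langle fg(4n+2)\rangle .
$$

Consider finite sums of multiple averages of $f(a;\xi_1,\dots,\xi_r)\,y_1(\xi_1)\cdots y_r(\xi_r)$, with $f$ smooth and $y_i\in\{1,n,m,\bar m\}$. They form a Poisson algebra. We keep only elements invariant under global phase rotation and well exchange. Since $\langle1\rangle,\langle n\rangle\le1$ and $\langle|m|\rangle\le3/2$, each element is bounded, uniformly in $\nu$, while $a$ stays in a compact subset of its domain.

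Expand $f$ in Fourier modes of the torus action, and consider a mode with $d$ factors $m$ and $d'$ factors $\bar m$. Under the flow of $\mathcal J=I+js$ it rotates at an even integer rate $2p$. Under $\mathcal H_0$ it then has the frequency

$$
2\Big[p\,\omega+\sum_{\text{factors }m}(\varepsilon-\Omega)-\sum_{\text{factors }\bar m}(\varepsilon-\Omega)\Big],\qquad\Omega=\mu+j\omega .\tag{C1}
$$

Near the path, assumption 1 gives $|\varepsilon-\Omega|<\omega/2$ with a uniform margin. So for $d+d'\le2$ and $p\ne0$, the modulus of (C1) is at least $c|p|$. Division by this frequency preserves the algebra.

*Conservation of $\mathcal J$.* Let $[\,\cdot\,]$ denote the projection onto $p=0$. We can solve

$$
\{\mathcal H_0,\chi_1\}=[V]-V,\qquad \{\mathcal H_0,\chi_2\}=[V_2]-V_2,
$$

where $V_2=\{V,\chi_1\}+\frac12\{\{\mathcal H_0,\chi_1\},\chi_1\}$. Indeed, $V$ has $d+d'\le1$ and $V_2$ has $d+d'\le2$.

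The formal Poisson automorphism $\mathcal T=\exp\{\,\cdot\,,\eta\chi_1+\eta^2\chi_2\}$ maps $\mathcal H$ to $\mathcal H_0+\eta[V]+\eta^2[V_2]+O(\eta^3)$. The displayed terms commute with $\mathcal J$. Let $\mathcal J_\eta$ be the series $\mathcal T^{-1}\mathcal J$ truncated after order $\eta^2$. Then $\mathcal J_\eta=\mathcal J+O(\eta)$, and $\{\mathcal J_\eta,\mathcal H\}$ is exactly $\eta^3$ times an element of the algebra. As long as $(x,I)$ stays near the path,

$$
|I+js-I_0|\le C(\eta+\eta^3t).\tag{C2}
$$

*No overshoot.* If the path ends at $I=0$, then (C2) and $I\ge0$ give $s\le s_*+O(\eta+\eta^3t)$.

Otherwise, fix a small $\delta>0$ and extend the path to $s_*+\delta$. Estimate (C2) remains valid near the extended path. By assumption 3, $\Omega$ is a positive distance from the band for $s_*+\delta/2\le s\le s_*+\delta$.

A mode with $d\ne d'$ and $d+d'\le2$ contains only factors $m$ or only factors $\bar m$. On this stretch its frequency (C1) is therefore bounded away from zero even for $p=0$. Repeat the construction with $s$ in place of $\mathcal J$, projecting onto $d=d'$. During any passage through the stretch, $s$ then changes by at most $C'(\eta+\eta^3T)$, with $C'$ depending on $\delta$. For small $\eta$ and small $\eta^3T$, it cannot cross.

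Together with $s\ge0$, $x=1-s$ and (C2), a continuity argument confines $(x,I)$ to any prescribed neighbourhood of the path, provided $\eta$ and $\eta^3T$ are small enough.

*Proof of (14).* On a compact invariant subset of $\mathcal R$, the derivative of $\Phi_\sigma$ is $O(1+|\sigma|)$. Hence, by (4),

$$
|a(t-\sigma)-\Phi_{-\sigma}a(t)|\le C\eta(1+\sigma^2).
$$

Since $\int|\hat w|(1+\sigma^2)\,d\sigma<\infty$, the calculation leading to (10) sharpens to

$$
\mathcal O_w=\eta^2\int_0^TG(a(t))\,dt+O(\eta^2+\eta^3T).
$$

The function $G$ is $C^1$ and invariant under global phase rotation. Integrating over the angle conjugate to $I$ gives $G-G_{\rm av}=\{g,h\}$ for some $C^1$ function $g$. By (4), this difference contributes only $O(1+\eta T)$ to the time integral.

Near the path, $G_{\rm av}=0$. The frequency $\Omega$ avoids the support of the weight by hypothesis, and the other harmonics lie outside the band because $W<\omega/2$. So $\mathcal O_w=O(\eta^2+\eta^3T)$, and Lemma 1 gives (14). ∎
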